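\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\embed}{\hookrightarrow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Strict $s$-numbers of the limiting Sobolev embedding]{A short proof of the
Lang--Musil theorem on strict $s$-numbers of the limiting Sobolev embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lang and Musil proved that the Bernstein and Isomorphism numbers of the embedding
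of $V_0^1L^{d,1}(Q)$ into $C(Q)$ are of order $n^{-1/d}$, while its Approximation,
Gelfand and Kolmogorov numbers are of order one. We give a short proof, with
explicit constants, from the Borsuk--Ulam theorem and the $L^1$ Poincar\'e
inequality on a cube. A telescoping sum of dyadic averages replaces the Hilbert
curve, the John domains and the potential estimate of the original argument.
The exact values in dimension one follow from the same lemmas.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this note is the size of the Sobolev embedding
\begin{equation}\label{emb}
  V_0^1L^{d,1}(Q)\embed C(Q),
\end{equation}
where $Q$ is a cube in $\R^d$. This embedding is not compact, so its
Approximation, Gelfand and Kolmogorov numbers stay away from zero. Its Bernstein
numbers nevertheless tend to zero; in other words, it is finitely strictly
singular.

Bourgain and Gromov \cite{BG} found this phenomenon for the embedding of $W^{1,1}$
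into $L^{d/(d-1)}$. Lang and Mihula \cite{LMi} obtained sharp estimates for the
critical embeddings of $W_0^{1,p}$, $p<d$, and for their higher-order analogues.
Chuah, Lang and Yao \cite{CLY} gave a simpler proof of finite strict singularity
in that range by passing through Besov spaces, but their theorem does not include
the endpoint \eqref{emb}. The endpoint was settled by Lang and Musil
\cite[Theorem~1.1]{LMu}, whose proof is the only one we know. We prove their
theorem in the following explicit form. The notation is recalled in
Section~\ref{sec:back}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $Q\subset\R^d$ be a cube and let $T$ be the embedding
\eqref{emb}. For all $n\in\N$, the Isomorphism and Bernstein numbers satisfy
\begin{equation}\label{main1}
  \frac1{4d}\,n^{-1/d}\le i_n(T)\le b_n(T)\le 2^{d+2}\,n^{-1/d},
\end{equation}
and the Gelfand, Kolmogorov and Approximation numbers satisfy
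\begin{equation}\label{main2}
  \frac1{4d}\le c_n(T),\,d_n(T)\le a_n(T)\le 2^{d+2}.
\end{equation}
\end{theorem}

The difficulty lies in the upper bound for $b_n$. As in \cite{LMu}, that bound
passes to smaller spaces.

\begin{corollary}\label{cor}
If $d\ge2$ and $X(Q)$ is a Banach function space continuously embedded in
$L^{d,1}(Q)$, then the Isomorphism and Bernstein numbers of
$V_0^1X(Q)\embed C(Q)$ lie between two positive constant multiples of $n^{-1/d}$.
\end{corollary}

The lemmas we use also recover the one-dimensional result
\cite[Theorem~1.3]{LMu}. The corresponding numbers for the Volterra operator were
computed in \cite{Lef} and \cite{BKLM}.

\begin{theorem}\label{thm:one}
Let $I$ be a bounded interval and let $T$ be the embedding
$V_0^1L^1(I)\embed C(I)$. Then $i_n(T)=b_n(T)=\frac1{2n}$ and
$a_n(T)=c_n(T)=\frac12$ for $n\ge1$, and $d_n(T)=\frac14$ for $n\ge2$.
\end{theorem}

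We now describe the method. Lang and Musil list small dyadic cubes along the
Hilbert curve. The zigzag theorem of Chalendar, Fricain, Popov, Timotin and
Troitsky \cite{CFPTT} then gives, in any $n$-dimensional subspace, a function
that alternates $n$ times along the list. To bound each of its oscillations, they
show that unions of consecutive cubes are John domains with uniform constants,
and they derive a Sobolev inequality on such domains from a potential estimate.

We keep their idea of seeking an alternating function, but we estimate the whole
alternating sum at once, one scale at a time. No geometry is then needed, and
consecutive cubes do not even have to touch.

Let $Q=(0,1)^d$ and let $\cQ_j$ be the family of its dyadic subcubes of side
$2^{-j}$, so that $\cQ_0=\{Q\}$. Given a list of $\cQ_j$, make a list of
$\cQ_{j+1}$ by replacing each cube with its $2^d$ children, in any order (from
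left to right if $d=1$). Write $R\prec R'$ if $R$ comes before $R'$. By
construction,
\begin{equation}\label{order}
  \text{the members of $\cQ_k$ inside any given dyadic cube are consecutive.}
\end{equation}
The familiar Z-order \cite{Mor} is an example. With $u_R$ denoting the average of
$u$ over $R$, our key estimate is the following.

\begin{proposition}\label{prop:key}
Let $d\ge2$, $k\ge1$, and let $S_1\prec\dots\prec S_n$ be cubes of $\cQ_k$. Then
every $u\in V_0^1L^{d,1}(Q)$ satisfies
\[
  \biggl|\sum_{i=1}^n(-1)^iu_{S_i}\biggr|
  \le 2^{d+2}\,n^{1-1/d}\,\|\nabla u\|_{d,1}.
\]
\end{proposition}

Telescoping averages is a standard way to prove Sobolev embeddings; see
\cite{HK}. What we add is the observation that, by \eqref{order}, the signs
cancel inside every dyadic cube, so that $n$ alternating terms cost only
$n^{1-1/d}$. We do not assume the zigzag theorem either, since an approximate
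version with a proof of a few lines is enough.

Section~\ref{sec:back} fixes notation and states the two classical tools.
Section~\ref{sec:pre} contains three lemmas valid in every dimension.
Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}.
Proposition~\ref{prop:key}, Theorem~\ref{thm:main} and Corollary~\ref{cor} are
proved in Section~\ref{sec:high}, which does not depend on Section~\ref{sec:one}.

\section{Background material}\label{sec:back}

\subsection{The $s$-numbers}
All spaces are real. For a bounded operator $T\colon X\to Y$ between Banach
spaces, put
\begin{align*}
  a_n(T)&=\inf_{\rank F<n}\|T-F\|, &
  b_n(T)&=\sup_{\dim E=n}\ \inf_{0\ne x\in E}\frac{\|Tx\|}{\|x\|},\\
  c_n(T)&=\inf_{\codim M<n}\|T|_M\|, &
  d_n(T)&=\inf_{\dim N<n}\ \sup_{\|x\|\le1}\dist(Tx,N).
\end{align*}
Here $F\colon X\to Y$ is a bounded operator, and $E,M\subseteq X$ and
$N\subseteq Y$ are closed subspaces. The number $i_n(T)$ is the supremum of
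$\|A\|^{-1}\|B\|^{-1}$ over bounded operators $A,B$ for which $ATB$ is the
identity of a Banach space of dimension at least $n$; see \cite{Pie}. Taking $E$
inside the range of $B$, $M=\ker F$ and $N=F(X)$, one gets
\begin{equation}\label{compare}
  i_n(T)\le b_n(T),\qquad c_n(T),\,d_n(T)\le a_n(T)\le\|T\|=b_1(T).
\end{equation}

\subsection{Function spaces}
The space $C(Q)$ consists of the continuous functions on $\overline Q$, with the
supremum norm. For a Banach function space $X=X(Q)$, the space $V_0^1X(Q)$
consists of the functions $u$ whose extension by zero is weakly differentiable on
$\R^d$ with $|\nabla u|\in X$. Its norm is $\|\nabla u\|_X$. The Lorentz norm is
normalized as in \cite{LMu}:
\[
  \|f\|_{d,1}=d\int_0^\infty\bigl|\{|f|>s\}\bigr|^{1/d}\dd s.
\]
The embedding \eqref{emb} itself is classical \cite{Ste,CP}, and we always use
continuous representatives. Similarities of $\R^d$ preserve both $\|u\|_\infty$
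and $\|\nabla u\|_{d,1}$, and $L^{1,1}=L^1$. We may therefore assume from now on
that $Q=(0,1)^d$.

\subsection{Two classical tools}
The Borsuk--Ulam theorem \cite[Theorem~2.1.1]{Mat} says that a continuous odd map
from the unit sphere of an $n$-dimensional normed space into $\R^{n-1}$ has a
zero. The Poincar\'e inequality on a cube $P$ of side $\ell$ says that
\begin{equation}\label{poincare}
  \int_P|u-u_P|\le\sqrt d\,\ell\int_P|\nabla u|
  \qquad\text{for $u\in W^{1,1}(P)$}.
\end{equation}
It follows by integrating $|u(x)-u(y)|$ over $P\times P$ and passing from $x$ to
$y$ one coordinate at a time.

\section{Preliminaries}\label{sec:pre}

In this section $d\ge1$. The first lemma is the approximate zigzag theorem.
Borsuk's theorem and sign changes of polynomials already appear in the proof of
the exact theorem in \cite{CFT} (see also \cite{CFPTT}), and both are traditional
in the theory of widths \cite{Pin}. Allowing a threshold $\theta<1$ is what makes
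the argument short.

\begin{lemma}\label{lem:alt}
Let $E\subset C(Q)$ be a subspace of dimension $n$ and let $0<\theta<1$. There are
$u\in E$ with $\|u\|_\infty=1$, an integer $k\ge1$ and cubes
$S_1\prec\dots\prec S_n$ of $\cQ_k$ such that $(-1)^iu_{S_i}>\theta$ for all $i$.
\end{lemma}

\begin{proof}
The unit sphere of $E$ is compact, hence equicontinuous. Choose $k$ so that its
elements oscillate by less than $1-\theta$ on each of the cubes
$R_1\prec\dots\prec R_N$ of $\cQ_k$. For $u$ in this sphere, the numbers
\[
  w_l(u)=\sgn(u_{R_l})\,\bigl(|u_{R_l}|-\theta\bigr)_+,\qquad 1\le l\le N,
\]
are then not all zero. They are odd continuous functions of $u$. The Borsuk--Ulam
theorem, applied to $u\mapsto\bigl(\sum_l l^m w_l(u)\bigr)_{m=0}^{n-2}$, gives a
$u$ in the sphere such that
\[
  \sum_{l=1}^N p(l)\,w_l(u)=0
  \qquad\text{for all polynomials $p$ of degree at most $n-2$.}
\]
The non-zero terms of $w_1(u),\dots,w_N(u)$ must change sign at least $n-1$ times.
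Otherwise a polynomial $p$ with one root at each change of sign would have degree
at most $n-2$, and could be chosen with $p(l)w_l(u)>0$ whenever $w_l(u)\ne0$. So
$n$ of the averages $u_{R_l}$ exceed $\theta$ in modulus and alternate in sign.
Replace $u$ by $-u$ if necessary.
\end{proof}

The lower bounds are routine. They use the cones
$v(x)=(1-|x-z|/r)_+$ over balls $B(z,r)\subseteq Q$, which satisfy
\begin{equation}\label{cone}
  \|v\|_\infty=1,\qquad |\nabla v|=r^{-1}\chi_{B(z,r)},\qquad
  \|\nabla v\|_{d,1}=\frac dr\,|B(z,r)|^{1/d}\le 2d.
\end{equation}
The next construction is the one in \cite{LMu}.

\begin{lemma}\label{lem:iso}
Let $X$ be a Banach function space for which the embedding
$T\colon V_0^1X(Q)\embed C(Q)$ holds, and let $m=\lceil n^{1/d}\rceil$. Then
$i_n(T)\ge(2m\|\chi_Q\|_X)^{-1}$.
\end{lemma}

\begin{proof}
The cube contains $n$ disjoint open balls of radius $1/(2m)$. Let $z_i$ be their
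centres and $v_i$ the cones over them. Put $By=\sum_i y_iv_i$ for
$y\in\ell_n^\infty$, and $Au=(u(z_i))_{i=1}^n$ for $u\in C(Q)$. Then $ATB$ is the
identity of $\ell^\infty_n$ and $\|A\|\le1$. Since
$|\nabla By|\le2m\|y\|_\infty$, we have $\|B\|\le2m\|\chi_Q\|_X$.
\end{proof}

The last lemma is the usual quantitative form of non-compactness.

\begin{lemma}\label{lem:sep}
Let $T\colon X\to Y$ be bounded. Suppose that $x_1,x_2,\dots$ lie in the unit ball
of $X$ and that $\|Tx_i-Tx_l\|\ge\delta$ for $i\ne l$. Then $c_n(T)\ge\delta/2$
and $d_n(T)\ge\delta/2$ for all $n$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. A bounded sequence in a finite-dimensional space has two
terms less than $\varepsilon$ apart. If $M$ is closed and of finite codimension,
this fact in $X/M$ gives $i\ne l$ and $x\in M$ with
$\|x-(x_i-x_l)\|<\varepsilon$. Hence
$(2+\varepsilon)\|T|_M\|\ge\delta-\varepsilon\|T\|$. If $N$ has finite dimension
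and $\|Tx_i-y_i\|\le r$ with $y_i\in N$ for all $i$, the same fact for $(y_i)$
gives $\delta\le2r+\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\section{Embeddings on the interval}\label{sec:one}

Here $I=(0,1)$, and $V_0^1L^1(I)$ consists of the absolutely continuous functions
on $[0,1]$ that vanish at both ends.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Given an $n$-dimensional subspace and $0<\theta<1$, Lemma~\ref{lem:alt} and the
mean value theorem provide an element $u$ with $\|u\|_\infty=1$ and points
$t_1<\dots<t_n$ with $(-1)^iu(t_i)>\theta$. As $u(0)=u(1)=0$, we get
$\|u'\|_1\ge2n\theta$. Thus $b_n(T)\le\frac1{2n}$, while $i_n(T)\ge\frac1{2n}$ by
Lemma~\ref{lem:iso}.

The boundary conditions give $\max u-\min u\le\frac12\|u'\|_1$. Therefore
$\|T\|\le\frac12$, and approximation by constants gives $d_n(T)\le\frac14$ for
$n\ge2$. Lemma~\ref{lem:sep}, applied to $v_i/2$ with cones $v_i$ over disjoint
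intervals, gives $d_n(T)\ge\frac14$.

Finally, let $W$ be the space of absolutely continuous functions vanishing at $0$,
with the norm $\|u'\|_1$. The functions in $W$ with derivatives
$2^i\chi_{(2^{-i},2^{1-i})}$, $i\in\N$, have norm one and mutual uniform distance
one. Since $V_0^1L^1(I)$ has codimension one in $W$, Lemma~\ref{lem:sep} yields
$c_n(T)\ge c_{n+1}(W\embed C(I))\ge\frac12$. All the equalities now follow from
\eqref{compare}.
\end{proof}

\section{Higher-dimensional Sobolev embeddings}\label{sec:high}

In this section $d\ge2$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $0\le j\le k$ and $R\in\cQ_j$, put
\[
  \nu(R)=\sum_{i:\,S_i\subseteq R}(-1)^i,
  \qquad
  \sigma_j=\sum_{R\in\cQ_j}\nu(R)\,u_R.
\]
We have to estimate $\sigma_k$. By \eqref{order}, the indices in the first sum are
consecutive, so
\[
  |\nu(R)|\le1.
\]
Let $G_j$ be the union of the cubes of $\cQ_j$ that contain some $S_i$. Then
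$G_0=Q$ and $|G_j|\le n2^{-jd}$.

Let $j<k$. For $P\in\cQ_j$, the number $\nu(P)$ is the sum of $\nu(R)$ over the
children $R$ of $P$. Hence, by \eqref{poincare},
\begin{align*}
  |\sigma_{j+1}-\sigma_j|
  &=\biggl|\sum_{P\in\cQ_j,\ P\subseteq G_j}\ \sum_{R\text{ child of }P}
      \nu(R)\,(u_R-u_P)\biggr|\\
  &\le\sum_{P\in\cQ_j,\ P\subseteq G_j}2^{(j+1)d}\int_P|u-u_P|
  \le 2^d\sqrt d\;2^{j(d-1)}\int_{G_j}|\nabla u|.
\end{align*}
The boundary condition gives
$|\sigma_0|\le|u_Q|=|\int_Qx_1\partial_1u|\le\int_{G_0}|\nabla u|$. Add these
estimates, using $1+2^d\sqrt d\le2^dd$, and write $\mu(s)=|\{|\nabla u|>s\}|$.
The layer-cake formula gives
\begin{align*}
  |\sigma_k|
  &\le2^dd\sum_{j=0}^{k-1}2^{j(d-1)}\int_{G_j}|\nabla u|\\
  &\le2^dd\int_0^\infty\sum_{j\ge0}
     \min\bigl\{2^{j(d-1)}\mu(s),\,2^{-j}n\bigr\}\dd s.
\end{align*}
If $\mu(s)>0$, let $\lambda=(n/\mu(s))^{1/d}$. Use the first entry of the minimum
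when $2^j\le\lambda$ and the second when $2^j>\lambda$. Summing the two geometric
series, we bound the integrand by
\[
  2\lambda^{d-1}\mu(s)+2n\lambda^{-1}=4n^{1-1/d}\mu(s)^{1/d}.
\]
Since $d\int_0^\infty\mu(s)^{1/d}\dd s=\|\nabla u\|_{d,1}$, the proposition
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E\subset V_0^1L^{d,1}(Q)$ have dimension $n$ and let $0<\theta<1$. Take
$u\in E$ and $S_1\prec\dots\prec S_n$ from Lemma~\ref{lem:alt}. By
Proposition~\ref{prop:key},
\[
  \theta n\|u\|_\infty<\sum_{i=1}^n(-1)^iu_{S_i}
  \le2^{d+2}n^{1-1/d}\|\nabla u\|_{d,1}.
\]
Letting $\theta\to1$, we obtain $b_n(T)\le2^{d+2}n^{-1/d}$. In particular
$\|T\|\le2^{d+2}$.

Lemma~\ref{lem:iso} gives $i_n(T)\ge\frac1{4d}n^{-1/d}$, because
$\|\chi_Q\|_{d,1}=d$ and $\lceil n^{1/d}\rceil\le2n^{1/d}$. Next, take cones $v_i$
over infinitely many disjoint balls in $Q$. By \eqref{cone}, Lemma~\ref{lem:sep}
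applies to $v_i/(2d)$ with $\delta=1/(2d)$, so $c_n(T)$ and $d_n(T)$ are at least
$\frac1{4d}$. Together with \eqref{compare}, this proves \eqref{main1} and
\eqref{main2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $\|f\|_{d,1}\le K\|f\|_X$ for all $f\in X$. The Bernstein numbers of
$V_0^1X(Q)\embed C(Q)$ are then at most $K$ times those of \eqref{emb}. The lower
bound follows from Lemma~\ref{lem:iso} and \eqref{compare}.
\end{proof}

\begin{thebibliography}{CFP+09}

\bibitem[BKLM18]{BKLM}
\"O.~Bak\c{s}i, T.~Khan, J.~Lang and V.~Musil.
Strict $s$-numbers of the Volterra operator.
\emph{Proc. Amer. Math. Soc.} 146 (2018), 723--731.

\bibitem[BG89]{BG}
J.~Bourgain and M.~Gromov.
Estimates of Bernstein widths of Sobolev spaces.
In \emph{Geometric aspects of functional analysis (1987--88)}, Lecture Notes in
Math. 1376, Springer, 1989, 176--185.

\bibitem[CFP+09]{CFPTT}
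I.~Chalendar, E.~Fricain, A.~I. Popov, D.~Timotin and V.~G. Troitsky.
Finitely strictly singular operators between James spaces.
\emph{J. Funct. Anal.} 256 (2009), 1258--1268.

\bibitem[CFT08]{CFT}
I.~Chalendar, E.~Fricain and D.~Timotin.
A note on James spaces and superstrictly singular operators.
arXiv:0805.3409.

\bibitem[CLY25]{CLY}
C.~Y. Chuah, J.~Lang and L.~Yao.
A Bourgain--Gromov problem on non-compact Sobolev--Lorentz embeddings.
arXiv:2502.05308.

\bibitem[CP98]{CP}
A.~Cianchi and L.~Pick.
Sobolev embeddings into BMO, VMO, and $L_\infty$.
\emph{Ark. Mat.} 36 (1998), 317--340.

\bibitem[HK00]{HK}
P.~Haj{\l}asz and P.~Koskela.
Sobolev met Poincar\'e.
\emph{Mem. Amer. Math. Soc.} 145 (2000), no.~688.

\bibitem[LMi23]{LMi}
J.~Lang and Z.~Mihula.
Different degrees of non-compactness for optimal Sobolev embeddings.
\emph{J. Funct. Anal.} 284 (2023); arXiv:2211.07282.

\bibitem[LMu19]{LMu}
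J.~Lang and V.~Musil.
Strict $s$-numbers of non-compact Sobolev embeddings into continuous functions.
\emph{Constr. Approx.} 50 (2019); arXiv:1709.01404.

\bibitem[Lef17]{Lef}
P.~Lef\`evre.
The Volterra operator is finitely strictly singular from $L^1$ to $L^\infty$.
\emph{J. Approx. Theory} 214 (2017), 1--8.

\bibitem[Mat03]{Mat}
J.~Matou\v{s}ek.
\emph{Using the Borsuk--Ulam theorem}.
Springer, 2003.

\bibitem[Mor66]{Mor}
G.~M. Morton.
\emph{A computer oriented geodetic data base and a new technique in file
sequencing}.
Technical report, IBM, Ottawa, 1966.

\bibitem[Pie74]{Pie}
A.~Pietsch.
$s$-numbers of operators in Banach spaces.
\emph{Studia Math.} 51 (1974), 201--223.

\bibitem[Pin85]{Pin}
A.~Pinkus.
\emph{$n$-widths in approximation theory}.
Springer, 1985.

\bibitem[Ste81]{Ste}
E.~M. Stein.
Editor's note: the differentiability of functions in $\R^n$.
\emph{Ann. of Math.} 113 (1981), 383--385.

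\end{thebibliography}

\end{document}
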